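\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Linear Enhancement of Superconducting Pairing by Weak Interlayer Tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Single particle tunneling ($t_\perp$) between repulsive Hubbard layers weakens the pair breaking spin density wave (SDW) fluctuations at $2k_F$. We prove that this raises the pairing eigenvalue by a term linear in $|t_\perp|$, and we compute its coefficient exactly. The coefficient is positive for singlet and triplet pairing, for any number of layers, and for every Fermi surface that is a single closed curve of nonzero curvature. This includes the nearest neighbour band at all fillings other than half filling. The result holds at weak coupling, where the eigenvalue fixes $\ln T_c$ asymptotically, and in the static random phase approximation for all $U$ below the SDW threshold. Uncoupled layers are therefore a strict local minimum of $T_c$. The number of layers enters through a universal factor, found in closed form, which increases from $1$ for a bilayer to $64/\pi^3$ for an infinite stack.
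\end{abstract}

\noindent{\bf Keywords :} Interlayer tunneling, Spin fluctuations, Kohn anomaly, Multilayer superconductors.

\section{Introduction.}

The cuprates retain strong magnetic correlations in the metallic state, and within one family their highest $T_c$ grows from one to three Cu-O layers per cell. It is natural to ask whether ordinary hopping between layers helps a magnetic pairing mechanism. In an itinerant description the question can be put (a) in the ordered SDW state, where carriers pair in spin bags \cite{swz}, or (b) in the paramagnetic metal, where they exchange SDW fluctuations \cite{bs,slh}. At small Hubbard repulsion $U$, description (b) reduces to the Kohn--Luttinger mechanism \cite{kl} and becomes asymptotically exact \cite{rks}.

Ghosh and Sardar \cite{gs} took route (a) for a Hubbard bilayer. They argued that tunneling reduces the SDW gap and thereby raises $T_c$, so that the best $T_c$ needs $t_\perp\neq0$. Their calculation uses an approximate effective interaction in the limit of low doping, and the shift it gives is of order $t_\perp^2$.

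Later work on lattice models is largely numerical. It finds a strong $s_\pm$ state when $t_\perp$ is comparable to the in-plane hopping $t$ \cite{bss,ms,kit}. For small $t_\perp$ the evidence is mixed. The weak coupling calculation of Cho et al.\ \cite{cho} at density $0.95$ shows an enhancement around $t_\perp\approx0.09t$, where one band reaches a Van Hove point. Farid and LeBlanc \cite{fl} find that tunneling lowers the $d$-wave pair susceptibility at the temperature $t/5$. The weak coupling phase diagram of the infinite stack was computed in \cite{roi}.

The closest analytic results are for circular Fermi surfaces. There the Kohn anomaly is one-sided and produces no pairing at order $U^2$ \cite{chu}, but it becomes effective when two circles of different radii are present. This idea goes back to Kagan and Chubukov \cite{kc,kag}. It was developed for two subbands by Raghu and Kivelson \cite{rk}, and related effects of spin-orbit splitting are studied in \cite{drk}. We use the same idea. On a lattice, however, a single layer already pairs at order $U^2$. Tunneling then alters the density of states, the whole pairing kernel and its umklapp singularities together, and the sign of the net change is not evident.

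In this paper we follow route (b) and determine that change. For the pairing eigenvalue of $N$ layers we obtain
\[
\lambda(t_\perp)=\lambda(0)+C_N\,A\,|t_\perp|+o(t_\perp),\qquad C_N>0,\quad A>0 .
\]
Here $A$ is an explicit integral over the Fermi surface (FS) of one layer and $C_N$ is a pure number. To our knowledge neither this general law nor its coefficient has been given before. Sec.~2 defines the model and the eigenvalue. Sec.~3 finds the effect of tunneling on the spin response. Sec.~4 derives the enhancement and its dependence on $N$, and Sec.~5 discusses its range of validity.

\section{Spin Fluctuation Model for a Stack of Layers.}

We consider $N\ge2$ square lattice layers $l=1,\dots,N$ with
\be
H=\sum_{k\sigma}\sum_{lm}\big[(\epsilon_k-\mu)\delta_{lm}+t_\perp f_k\,\hat\tau_{lm}\big]c^\dagger_{lk\sigma}c_{mk\sigma}
+U\sum_{il}n_{il\uparrow}n_{il\downarrow},\qquad U>0 .
\ee
The functions $\epsilon$ and $f$ are real, even, smooth and periodic. Momenta are taken modulo the reciprocal lattice. We assume the following.

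\begin{itemize}
\item[$(i)$] The single layer FS, $F=\{\epsilon_k=\mu\}$, is one closed convex curve, with velocity $v=|\nabla\epsilon|>0$ and curvature $\kappa>0$. We put $\zeta=+1$ if it encloses electrons and $\zeta=-1$ if it encloses holes.
\item[$(ii)$] The form factor $f$ has at most finitely many zeros on $F$. Examples are $f=1$ and the choice $f=(\cos k_x-\cos k_y)^2/4$ of \cite{gs,csas}.
\item[$(iii)$] The matrix $\hat\tau$ is real, symmetric and traceless, has distinct eigenvalues, and connects all layers. The main example is the open stack, $\hat\tau_{lm}=\delta_{|l-m|,1}$.
\end{itemize}

The sign of $t_\perp$ can be absorbed in $\hat\tau$, so we write $t_\perp=\eta\ge0$. Let $\tau_a$ and $u_a(l)$ be the eigenvalues and real orthonormal eigenvectors of $\hat\tau$. With $\xi_s=\epsilon-\mu+sf$, band $a$ has the dispersion $\xi_{\eta\tau_a}$ and the FS measure $d\nu_a=\delta(\xi_{\eta\tau_a})\,d^2k/(2\pi)^2$. Either $\mu$ or the density may be held fixed. In the second case $\mu$ moves only by $O(\eta^2)$, because $\sum_a\tau_a=0$, and this is absorbed in the error terms below.

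Define the layer vectors $w_{ab}(l)=u_a(l)u_b(l)$ and the overlaps $M_{abcd}=w_{ab}\cdot w_{cd}$, which are symmetric in all four indices. Completeness of the $u_a$ gives
\be\label{sum}
\sum_{cd}w_{cd}w_{cd}^T=1,\qquad S_{ab}\equiv\sum_{cd}M_{abcd}^2=w_{aa}\cdot w_{bb},\qquad\sum_bS_{ab}=1 .
\ee
Thus $S$ is a positive semidefinite stochastic matrix. It is irreducible, since otherwise two groups of eigenvectors would live on disjoint sets of layers, contrary to $(iii)$. By the Perron--Frobenius theorem its eigenvalue $1$ is simple, with a constant eigenvector, and the others lie in $[0,1)$.

The static zero temperature spin response of the free electrons is the layer matrix
\be\label{chi}
\begin{split}
\hat\chi(q)&=\sum_{cd}w_{cd}w_{cd}^T\;\chi(q;\eta\tau_c,\eta\tau_d),\\
\chi(q;s,s')&=\int\frac{d^2p}{(2\pi)^2}\,\frac{n(\xi_s(p))-n(\xi_{s'}(q-p))}{\xi_{s'}(q-p)-\xi_s(p)},
\end{split}
\ee
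where $n$ is the Fermi function. We write $\chi_0(q)=\chi(q;0,0)\ge0$. The pairing vertex and the pairing eigenvalue are
\be\label{gam}
\Gamma_{ab}(k,k')=w_{ab}^T\,\Phi\big(\hat\chi(k+k')\big)\,w_{ab},
\ee
\be\label{lam}
\lambda(\eta)=\sup_\Delta\;\frac{-\sum_{ab}\iint d\nu_a\,d\nu_b'\;\Delta_a(k)\Gamma_{ab}(k,k')\Delta_b(k')}{\sum_a\int d\nu_a\,\Delta_a^2}.
\ee
The supremum is over real even gap functions for singlets and real odd ones for triplets. Two standard theories have this form.

{\it Weak coupling.} Here $\Phi(x)=U^2x$, and $\Delta$ is restricted to the null space of the first order repulsion,
\be\label{con}
\sum_aw_{aa}\int d\nu_a\,\Delta_a=0 .
\ee
The renormalization group analysis of \cite{rks}, in the multiband form of Eqs.~(5), (6) and (10) of \cite{cho}, gives
\be\label{tc}
\lim_{U\to0}\;\lambda\,\ln(W/T_c)=1
\ee
at fixed band structure, when $\lambda>0$. Here $W$ is the bandwidth. We take (\ref{tc}) from these papers.

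{\it Random phase approximation (RPA).} Here there is no constraint, and the singlet and triplet interactions are \cite{bs,slh}
\be\label{rpa}
\Phi_s(x)=U+\frac32\frac{U^2x}{1-Ux}-\frac12\frac{U^2x}{1+Ux},\qquad
\Phi_t(x)=\frac{U^2x}{1-U^2x^2}.
\ee
The parity of $\Delta$ has been used to replace $k-k'$ by $k+k'$. Any $U$ below the SDW threshold of one layer, $U\max\chi_0<1$, is allowed.

We shall use only that $\Phi$ is smooth and that $\Phi'>0$. In all three cases $\Phi'\ge U^2$.

\section{Effect of Interlayer Tunneling on the SDW Fluctuations.}

The square root form of the two dimensional Kohn anomaly is well known \cite{stern,hm}. We need it with smooth control of all parameters, which follows once it is recognised as a three dimensional Van Hove singularity. With a Feynman parameter, (\ref{chi}) becomes
\be\label{dos}
\chi(q;s,s')=\int_0^1dx\int\frac{d^2p}{(2\pi)^2}\,\delta(E),\qquad E=x\,\xi_s(p)+(1-x)\,\xi_{s'}(q-p).
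\ee
Split the integral by a smooth partition of unity. Wherever $\nabla_{x,p}E\ne0$, one can use $E$ as a coordinate, and the contribution is smooth in $q,s,s'$ and $\mu$. This includes the faces $x=0,1$, where $\nabla_pE\ne0$ on $E=0$.

At $s=s'=0$, a critical point with $E=0$ has $p$ and $q-p$ on $F$, with velocities pointing the same way. By $(i)$ the two points coincide. The critical points are therefore $x=\frac12$, $p\in F$, $2p=q$, and there are at most four for each $q$. In terms of the deviations $x',p'$ from one of them,
\[
E=2x'\,\nabla\epsilon\cdot p'+\tfrac12\,p'\cdot\epsilon''p'+\dots
\]
The second derivative of $\epsilon$ along the tangent to $F$ is $\zeta v\kappa$. So the Hessian of $\zeta E$ has signature $(+,+,-)$ and determinant $-4\kappa v^3$.

By the Morse lemma with parameters \cite{hor}, there are local coordinates, smooth in the parameters, in which $\zeta E=\phi+X^2+Y^2-Z^2$. Here $\phi$ is the critical value. Let $\omega$ be the Jacobian times the cutoff function; at the unperturbed critical point it equals $(2/\kappa v^3)^{1/2}$. Its angular average in the $XY$ plane is a smooth function $\bar\omega(X^2+Y^2,Z)$, which we extend smoothly to negative first argument. With $\phi_+=\max(\phi,0)$,
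\[
\int\omega\,\delta(E)\,dX\,dY\,dZ=\pi\int\bar\omega(Z^2-\phi,Z)\,dZ-\pi\int_{Z^2<\phi_+}\bar\omega(Z^2-\phi,Z)\,dZ .
\]
The first integral is smooth. The second is $\sqrt{\phi_+}$ times a smooth function, equal to $2\bar\omega(0,0)$ at $\phi=0$. Near any momentum $q_0$ we therefore have
\be\label{kohn}
\chi(q;s,s')=\chi_{\rm reg}-\sum_{p\in F,\;2p=q_0}B_p\sqrt{(\phi_p)_+}\,,
\ee
with $\chi_{\rm reg}$, $B_p$ and $\phi_p$ smooth in all parameters. For $s=s'=0$ the critical point stays at $(\frac12,\frac q2)$ as $q$ varies, where $q/2$ denotes the branch near $p$. The first order change of a critical value is the change of $E$ at the fixed point. Hence
\be\label{phi}
\phi_p=\zeta\Big[\xi_0+\frac{s+s'}2f\Big](q/2)+O(s^2+s'^2),\qquad
B_p(2p;0,0)=\frac1{\pi\sqrt{2\kappa v^3}} .
\ee

We now put the external momenta on the split Fermi surfaces. Let $k(\theta)$ parametrize $F$ by arc length. Moving along the normal gives the curve $\xi_s=0$,
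\be\label{shift}
k(\theta,s)=k(\theta)-sf\,\nabla\epsilon/v^2+O(s^2).
\ee
The change of the response seen by a Cooper pair is
\[
D_{abcd}(\theta,\theta')=\chi\big(k(\theta,\eta\tau_a)+k(\theta',\eta\tau_b);\eta\tau_c,\eta\tau_d\big)-\chi_0\big(k(\theta)+k(\theta')\big).
\]
Cover $F\times F$ by finitely many small patches on which (\ref{kohn}) applies. Let $\psi_\eta(\theta,\theta')$ be one of the $\phi_p$ at the above arguments.

At a zero of $\psi_0$ we have $k+k'=2p$ with $k,k',p\in F$. By (\ref{phi}), the gradient of $\psi_0$ vanishes there only if the three tangents are parallel, that is, if $k,k'\in\{p,-p\}$. The case $k=-k'$ would give $2p=0$, hence $\nabla\epsilon(p)=0$, and is excluded. For $k=k'=\pm p$, measure $\theta$ and $\theta'$ from that point and use $\nabla\epsilon(k)\cdot\partial_\theta^2k=-\zeta v\kappa$. This gives
\[
\psi_0=v\kappa\Big[\frac{(\theta+\theta')^2}8\mp\frac{\theta^2+\theta'^2}4\Big]+\dots
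\]
There are thus three kinds of zeros.

\begin{itemize}
\item[(1)] Regular zeros, with $\nabla\psi_0\neq0$.
\item[(2)] The points $k=k'=-p$. They are nondegenerate minima of $\psi_0$.
\item[(3)] The diagonal $k=k'=p$. Both $\psi_0$ and its gradient vanish along it, so $\psi_0=-\beta(\theta,\theta')(\theta-\theta')^2$ with $\beta$ smooth and $\beta(\theta,\theta)=v\kappa/8$.
\end{itemize}
The first two kinds contain all the umklapp singularities. Each diagonal point carries exactly one term of the third kind.

For real $x$ and $y$, the difference $|\sqrt{x_+}-\sqrt{y_+}|$ is bounded both by $|x-y|^{1/2}$ and by $|x-y|/|y|^{1/2}$. Since $\psi_\eta-\psi_0=O(\eta)$,
\be\label{dom}
\Big|\sqrt{(\psi_\eta)_+}-\sqrt{(\psi_0)_+}\Big|\le{\rm const}\cdot\min\big(\eta^{1/2},\;\eta\,|\psi_0|^{-1/2}\big).
\ee
In all three cases $\psi_0\ne0$ almost everywhere. So $D^2/\eta$ is bounded and tends to zero almost everywhere, and dominated convergence gives
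\be\label{L2}
\sup|D_{abcd}|=O(\eta^{1/2}),\qquad\iint d\theta\,d\theta'\,D_{abcd}^2=o(\eta).
\ee

Next we integrate $D$ against a continuous function $g(\theta,\theta')$. In cases (1) and (2) the function $|\psi_0|^{-1/2}$ is integrable, so (\ref{dom}) allows us to differentiate under the integral at $\eta=0$. These terms and $\chi_{\rm reg}$ together contribute $\eta\,\ell_g(\tau_a,\tau_b,\tau_c,\tau_d)+o(\eta)$. Here $\ell_g$ is a {\it linear} form whose coefficients do not depend on the band labels.

In case (3) we have $(\psi_0)_+=0$, and $\psi_\eta$ can be positive only for $\theta'=\theta+\eta^{1/2}u$ with $u$ bounded. By (\ref{phi}) and (\ref{shift}), uniformly in that strip,
\be\label{strip}
\frac{\psi_\eta}\eta\to\frac{\zeta f\,\Omega}2-\frac{v\kappa u^2}8,\qquad\Omega=\tau_c+\tau_d-\tau_a-\tau_b .
\ee
Using $\int du\sqrt{(y-\beta u^2)_+}=\pi y_+/(2\sqrt\beta)$ and the value of $B_p$, we arrive at
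\be\label{key}
\iint d\theta\,d\theta'\,g\,D_{abcd}=\eta\,\ell_g(\tau_a,\tau_b,\tau_c,\tau_d)-\eta\oint d\theta\;g(\theta,\theta)\,\frac{(\zeta f\,\Omega)_+}{2\kappa v^2}+o(\eta).
\ee
The second term describes a notch that tunneling cuts in the spin response at the wave vectors $2k$, $k\in F$. Its depth and width are both of order $\eta^{1/2}$, and it always lowers the response.

\section{Superconducting State}

Write $d\nu_a=J_a\,d\theta$, where $J_a=J(\theta,\eta\tau_a)$ is smooth and $J(\theta,0)=1/(4\pi^2v)$. In terms of $y_a=J_a^{1/2}\Delta_a$, problem (\ref{lam}) is posed on a Hilbert space that does not depend on $\eta$. The eigenvalue $\lambda$ is the top of the spectrum of $-P_\eta K_\eta P_\eta$. Here $K_\eta$ is the compact operator with the continuous kernel $(J_aJ_b')^{1/2}\Gamma_{ab}$. The projection $P_\eta$ imposes (\ref{con}), and $P_\eta=1$ in the RPA.

By (\ref{sum}), the matrix in (\ref{gam}) is $\hat\chi=\chi_0\cdot1+\sum_{cd}w_{cd}w_{cd}^TD_{abcd}$. Expanding $\Phi$ about a multiple of the unit matrix,
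\be\label{exp}
\Gamma_{ab}=S_{ab}\,\Phi(\chi_0)+\Phi'(\chi_0)\sum_{cd}M_{abcd}^2D_{abcd}+O\big(\max_{cd}D_{abcd}^2\big),
\ee
where $\chi_0=\chi_0(k(\theta)+k(\theta'))$. The constraint removes the vectors $(z_aJ_a^{1/2})_a$ with $z$ in the range of $S$. This space has a fixed dimension, so $P_\eta$ is smooth in $\eta$. From (\ref{L2}) and the Hilbert--Schmidt bound we get
\be\label{V}
V\equiv P_0K_0P_0-P_\eta K_\eta P_\eta,\qquad\|V\|^2=o(\eta).
\ee

At $\eta=0$ the operator is the tensor product of $S$ with the operator of a single layer. Hence $\lambda(0)\ge0$ is the single layer eigenvalue.

Suppose first that $\lambda(0)>0$. It is then separated from the rest of the spectrum by a gap $\gamma>0$. Its eigenspace ${\cal E}$ is finite dimensional and consists of the vectors $y_a=(J/N)^{1/2}\Delta$, where $\Delta$ is a leading gap function of one layer. Such a $\Delta$ is continuous, because the kernel is. We normalize it by $\int d\nu\,\Delta^2=1$, with $d\nu=J\,d\theta$.

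Let $V_*$ be the maximum of $\langle y,Vy\rangle$ over unit vectors in ${\cal E}$. A unit vector whose component orthogonal to ${\cal E}$ has norm $r$ has a Rayleigh quotient of at most
\[
\lambda(0)+V_*+2\|V\|r-(\gamma-2\|V\|)r^2 .
\]
Maximizing over $r$, we find for $\|V\|<\gamma/4$
\be\label{pert}
0\le\lambda(\eta)-\lambda(0)-V_*\le2\|V\|^2/\gamma=o(\eta).
\ee
It remains to evaluate $\langle y,Vy\rangle$ on ${\cal E}$ to order $\eta$. There are three contributions.

The first comes from the projection. Let a dot denote $d/d\eta$ at $\eta=0$. Since $P_0\dot PP_0=0$, the vector $\dot Py$ has the form $(z_aJ^{1/2})_a$. The components of $K_0y$ do not depend on $a$, so $\langle\dot Py,K_0y\rangle$ is proportional to $\sum_az_a$. Now $P_\eta y$ is orthogonal to $(J_a^{1/2})_a$ for all $\eta$. Differentiating this relation shows that $\sum_az_a$ is proportional to $\sum_a\tau_a=0$. This contribution vanishes.

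The second comes from the change of $J_a$ and $J_b$ multiplying the first term of (\ref{exp}). It is proportional to $\sum_{ab}S_{ab}\tau_a=\sum_a\tau_a$ and also vanishes.

The third comes from the second term of (\ref{exp}). It equals
\[
-\frac1N\sum_{abcd}M^2_{abcd}\iint d\theta\,d\theta'\,g\,D_{abcd},\qquad g=(J\Delta)(\theta)\,(J\Delta)(\theta')\,\Phi'(\chi_0).
\]
We insert (\ref{key}). The sum of $M^2_{abcd}$ over any three indices is $1$, so the linear form $\ell_g$ drops out. The exchange $(ab)\leftrightarrow(cd)$ reverses $\Omega$, so $(\zeta f\Omega)_+$ may be replaced by $|f\Omega|/2$. Only the notch survives. Together with (\ref{pert}) this proves our main result.

\medskip
{\it Assume $(i)$--$(iii)$ and $\lambda(0)>0$. Then, at weak coupling and in the RPA, for singlet and for triplet pairing,}
\be\label{main}
\lambda(t_\perp)=\lambda(0)+C\,A\,|t_\perp|+o(t_\perp),
\ee
\be\label{CA}
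\begin{split}
C&=\frac1N\sum_{abcd}M_{abcd}^2\,|\tau_a+\tau_b-\tau_c-\tau_d|,\\
A&=\max_\Delta\int d\nu\;\Delta(k)^2\,\frac{|f_k|\;\Phi'(\chi_0(2k))}{16\pi^2\,\kappa v^3}.
\end{split}
\ee
{\it The maximum is over the normalized leading gap functions of one layer, and both $C$ and $A$ are strictly positive.}
\medskip

Indeed, $A>0$ by $(ii)$ and $\Phi'>0$. Also $C>0$, because irreducibility gives $M_{aacc}=S_{ac}>0$ for some $a\ne c$. If $\epsilon$ and $f$ share a point group, the map (\ref{shift}) commutes with it. Then (\ref{main}) holds separately in each representation with $\lambda(0)>0$, for instance in the $d_{x^2-y^2}$ channel.

The enhancement persists when $\lambda(0)=0$. Choose $\theta_0$ such that $f\ne0$ there and $p=k(\theta_0)$ is the only solution of $2p=2k(\theta_0)$ on $F$. This excludes finitely many points, since two translates of a strictly convex curve meet at most twice. Choose the band $a$ with the smallest $\zeta f\tau_a$. As a trial function take
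\[
J_a\Delta_a=h\big((\theta-\theta_0)/\eta^{1/2}\big),\qquad\int h=0,
\]
with $h$ smooth and compactly supported. Extend it evenly or oddly to $-k$, and let it vanish on the other bands. It satisfies (\ref{con}).

In the scaled variables $u,u'$, equations (\ref{kohn}), (\ref{strip}) and (\ref{exp}) show that $\Gamma_{aa}$ is an affine function of $(u,u')$ minus $\eta^{1/2}R(u-u')$, up to $o(\eta^{1/2})$. Here
\[
R(u)=\Phi'B_p\sum_{cd}M_{aacd}^2\sqrt{\big(\zeta f\Omega/2-v\kappa u^2/8\big)_+}\;\ge0,
\]
and $R$ is not identically zero by the choice of $a$. Between the two antipodal patches $k+k'$ is near $0$, where $\chi$ is smooth, so only an affine part appears. Affine parts drop out because $\int h=0$. The numerator of (\ref{lam}) is therefore $2\eta^{3/2}\langle h,R*h\rangle+o(\eta^{3/2})$, and the denominator is of order $\eta^{1/2}$. If $h$ is dilated, $\langle h,R*h\rangle/\|h\|^2$ tends to $\int R>0$, so a wide enough fixed $h$ makes the numerator positive. Thus, {\it under $(i)$--$(iii)$ alone, there is a constant $c_0>0$ such that}
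\be\label{always}
\lambda(t_\perp)\ge\lambda(0)+c_0|t_\perp|\qquad\mbox{\it for all small }t_\perp .
\ee
By (\ref{tc}), at any fixed small $t_\perp\neq0$ the ratio $T_c(t_\perp)/T_c(0)$ tends to infinity as $U\to0$, at least as fast as $\exp({\rm const}/U^2)$.

The constant in (\ref{key}) can be checked against a solved case. Take a parabolic band of mass $m$, so that $\kappa v^3=2\mu/m^2$, with $f=1$, $\tau_a=\tau_b=-1$ and $\tau_c=\tau_d=1$. This describes pairs on a larger circle that polarize a smaller one. The notch gives the attraction $4\eta U^2/(8\pi^2\kappa v^3)=(mU/2\pi)^2\eta/\mu$. Eq.~(12) of \cite{rk} gives $(mU/2\pi)^2x(1-x)$, where $x\simeq1-\eta/\mu$ is the ratio of the radii. The two agree to order $\eta$.

For the band $\epsilon_k=-2t(\cos k_x+\cos k_y)$ used in \cite{gs},
\[
\kappa v^3=|\epsilon_x^2\epsilon_{yy}+\epsilon_y^2\epsilon_{xx}|=4t^2|\mu|\,(1-\cos k_x\cos k_y),
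\]
so $(i)$ holds for all $0<|\mu|<4t$. On $F$ the product $\cos k_x\cos k_y$ lies between $|\mu|/2t-1$ and $(\mu/4t)^2$. For $f=1$ at weak coupling this fixes the slope within a factor of two, whatever the gap function is:
\be\label{nn}
A_0\le A\le2A_0,\qquad A_0=\frac{U^2}{32\pi^2\,t\,|\mu|\,(4t-|\mu|)} .
\ee
The slope grows as $1/|\mu|$ towards half filling. The lower bound holds in the RPA as well. There, for singlets, $\Phi_s'\ge U^2/[1-U\chi_0(2k)]^2$, so the effect is amplified by the square of the Stoner factor at $2k_F$.

Finally we evaluate $C=C_N$ for the open stack. Put $L=N+1$ and $\alpha=\pi/4L$. Then $u_a(l)=\sqrt{2/L}\,\sin(\pi al/L)$ and $\tau_a=2\cos(\pi a/L)$, and
\[
M_{abcd}=\frac1{4L}\sum_{e_i=\pm1}e_1e_2e_3e_4\;\delta(e_1a+e_2b+e_3c+e_4d),
\]
where $\delta$ is the Kronecker symbol modulo $2L$. In $M^2$ we absorb one set of signs by letting $a,b,c,d$ run over all residues modulo $2L$; the residues $0$ and $L$ contribute nothing. Sorting the other set by its number of minus signs gives
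\be\label{sig}
16L^2N\,C_N=2\Sigma_0-8\Sigma_1+6\Sigma_2 .
\ee
Here $\Sigma_0$ is the sum of $|\Omega|$ over $a+b+c+d\equiv0$. The sum $\Sigma_1$ has the extra condition $2a\equiv0$. The sum $\Sigma_2$ has one of the extra conditions $2(a+b)\equiv0$, $2(a+c)\equiv0$, $2(b+c)\equiv0$, which turn out to give the same value. On $a+b+c+d\equiv0$,
\be\label{om}
|\Omega|=8\,\big|\cos[2\alpha(a+b)]\,\sin[2\alpha(a+c)]\,\sin[2\alpha(b+c)]\big| .
\ee
The map $(a,b,c)\mapsto(a+b,a+c,b+c)$ covers the triples of even sum twice. Summing over $0\le j<2L$, we have $\sum\sin2\alpha j=\cot\alpha$ and $\sum(-1)^j\sin2\alpha j=-\tan\alpha$. Hence
\[
\Sigma_0=8\big[\cot^3\alpha+(-1)^N\tan^3\alpha\big],\qquad\Sigma_2=8\big[\cot^2\alpha+\tan^2\alpha\big].
\]
In $\Sigma_1$ the values $a=0$ and $a=L$ contribute equally. Splitting the sum over $c$ where the product changes sign gives, for $0\le b<2L$,
\[
\sum_c\big|\sin(2\alpha c)\sin[2\alpha(b+c)]\big|=(L-b)\cos2\alpha b+\cot2\alpha\,\sin2\alpha b .
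\]
Multiplying by $16|\cos2\alpha b|$ and summing over $b$ gives $\Sigma_1=8[L^2+1+3\cot^22\alpha]$. With $4\cot^22\alpha=\cot^2\alpha+\tan^2\alpha-2$, equation (\ref{sig}) becomes
\be\label{CN}
C_N=\frac1N\left[\frac{\cot^3\alpha+(-1)^N\tan^3\alpha+2}{(N+1)^2}-4\right],\qquad\alpha=\frac\pi{4(N+1)} .
\ee
In particular
\[
C_2=1,\qquad C_3=\frac{23\sqrt2}{24}\approx1.36,\qquad C_4\approx1.54,\qquad C_\infty=\frac{64}{\pi^3}\approx2.06 .
\]

This sequence is strictly increasing. For $\alpha\le\pi/8$ the Laurent series of the cotangent gives $|\cot^3\alpha-\alpha^{-3}+\alpha^{-1}|<0.2$, while $\tan^3\alpha<0.1$ and $1/\alpha>2.5$. Therefore
\[
C_N=C_\infty-\frac{4-C_\infty+r_N}N,\qquad0<r_N<\frac4{\pi(N+1)} .
\]
Since $Nr_{N+1}<4/\pi<4-C_\infty$, the subtracted term decreases with $N$.

The value $C_\infty$ also applies directly to the three dimensional crystal. There the band label is $k_z$, with $\tau=2\cos k_z$, and $S$ is the projection on constants. The sum $N^{-1}\sum M^2$ becomes the average over $k_z$ conserving quadruples. The bounds of Sec.~3 are uniform for bounded $\tau$, so dominated convergence extends to these averages and the proof of (\ref{main}) is unchanged. By (\ref{om}) the average of $|\Omega|$ is $8(2/\pi)^3=C_\infty$.

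\section{Conclusions}

Weak single particle tunneling between repulsive Hubbard layers with a convex FS of nonzero curvature always raises the pairing eigenvalue. The changes of the density of states, of the smooth part of the interaction and of the umklapp singularities cancel between the bands at first order. What remains is a loss of spin response at $2k_F$. It enters the vertex at $k'=k$, where it is weighted by $\Delta(k)^2$, so it helps every pairing symmetry. The same backscattering kinematics, with the same inverse curvature, governs the nonanalytic thermodynamics of two dimensional Fermi liquids \cite{cm}.

The conclusion of Ghosh and Sardar, that $T_c$ is not highest at $t_\perp=0$, thus holds in a controlled limit of the Hubbard model. It requires neither low doping nor a spin bag interaction, and the gain is linear in $|t_\perp|$ rather than quadratic. The ratios of the gains for different numbers of identical layers contain no parameters. For example, that of a trilayer to a bilayer tends to $23\sqrt2/24$ as $t_\perp\to0$.

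The result has the following limits. Equations (\ref{main}) and (\ref{always}) are proved for the eigenvalue (\ref{lam}). Their translation into $T_c$ rests on (\ref{tc}), with $U\to0$ taken first, and at finite $U$ the static RPA is an approximation. We have treated the paramagnetic metal and not the ordered SDW state. We expect the cusp to be rounded once the temperature or the scattering rate exceeds the band splitting, so it need not appear in high temperature calculations such as \cite{fl}. The expansion is not uniform near half filling and does not locate the optimal $t_\perp$. Fermi surfaces with several pockets, or with inflection points, where the integrand of $A$ diverges, need a separate analysis.

\begin{thebibliography}{99}
\bibitem{swz} J. R. Schrieffer, X. G. Wen and S. C. Zhang, Phys. Rev. B {\bf 39}, 11663 (1989).
\bibitem{bs} N. F. Berk and J. R. Schrieffer, Phys. Rev. Lett. {\bf 17}, 433 (1966).
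\bibitem{slh} D. J. Scalapino, E. Loh and J. E. Hirsch, Phys. Rev. B {\bf 34}, 8190 (1986).
\bibitem{kl} W. Kohn and J. M. Luttinger, Phys. Rev. Lett. {\bf 15}, 524 (1965).
\bibitem{rks} S. Raghu, S. A. Kivelson and D. J. Scalapino, Phys. Rev. B {\bf 81}, 224505 (2010).
\bibitem{gs} H. Ghosh and M. Sardar, {\it Enhancement of superconducting correlation due to interlayer tunneling}, arXiv preprint (January 1995).
\bibitem{bss} N. Bulut, D. J. Scalapino and R. T. Scalettar, Phys. Rev. B {\bf 45}, 5577 (1992).
\bibitem{ms} T. A. Maier and D. J. Scalapino, arXiv:1107.0401.
\bibitem{kit} M. Kitatani, Y. Nomura, S. Sakai and R. Arita, arXiv:2610.04855.
\bibitem{cho} W. Cho, R. Thomale, S. Raghu and S. A. Kivelson, Phys. Rev. B {\bf 88}, 064505 (2013); arXiv:1305.2228.
\bibitem{fl} R. Farid and J. P. F. LeBlanc, arXiv:2406.02656.
\bibitem{roi} H. S. R{\o}ising, F. Flicker, T. Scaffidi and S. H. Simon, arXiv:1808.02039.
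\bibitem{chu} A. V. Chubukov, Phys. Rev. B {\bf 48}, 1097 (1993).
\bibitem{kc} M. Yu. Kagan and A. V. Chubukov, JETP Lett. {\bf 50}, 517 (1989).
\bibitem{kag} M. Yu. Kagan, Phys. Lett. A {\bf 152}, 303 (1991).
\bibitem{rk} S. Raghu and S. A. Kivelson, Phys. Rev. B {\bf 83}, 094518 (2011); arXiv:1009.3600.
\bibitem{drk} A. Dalal, J. Ruhman and V. Kozii, arXiv:2601.12022.
\bibitem{csas} S. Chakravarty, A. Sudb{\o}, P. W. Anderson and S. Strong, Science {\bf 261}, 337 (1993).
\bibitem{stern} F. Stern, Phys. Rev. Lett. {\bf 18}, 546 (1967).
\bibitem{hm} T. Holder and W. Metzner, Phys. Rev. B {\bf 85}, 165130 (2012).
\bibitem{hor} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators III} (Springer, 1985), Appendix C.6.
\bibitem{cm} A. V. Chubukov and D. L. Maslov, Phys. Rev. B {\bf 68}, 155113 (2003); A. V. Chubukov and A. J. Millis, Phys. Rev. B {\bf 74}, 115119 (2006).
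\end{thebibliography}

\end{document}
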